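\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Kc}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathbf Y}
\newcommand{\eb}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title{Weakly interacting nonlinear Snell envelopes with strong feedback:\\ a criterion for propagation of chaos and a central limit theorem}
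\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean-field reflected backward stochastic differential equations (BSDEs) with jumps whose obstacle depends on the law of the solution, and the corresponding particle systems. The existing theory requires this dependence to be a contraction. We replace this requirement by a deterministic stability condition, which we show to be necessary and sufficient for well-posedness, and for propagation of chaos, in a neighbourhood of a given class of obstacles. For obstacles depending on the mean with slopes in $[-a,b]$, $a\ge1$, the condition reads $b<a/(2e^{(a-1)/2}-1)$, so that negative feedback may be arbitrarily strong. For general nonincreasing obstacles the critical $\W_1$-Lipschitz constant is $\pi/2$. In the whole stable regime, for smooth interactions, we prove a functional central limit theorem. The fluctuations are Gaussian when the limiting optimal stopping times are unique, and can be non-Gaussian otherwise.
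\end{abstract}

\section{Introduction}

A large system of particles coupled through their empirical measure propagates chaos if any fixed number of them become independent in the limit; see Kac \cite{Kac} and Sznitman \cite{Sz}. For backward equations, a law of large numbers and a central limit theorem were obtained by Buckdahn, Djehiche, Li and Peng \cite{BDLP}. Quantitative results for interacting BSDEs are due to Lauri\`ere and Tangpi \cite{LT}, and sharp rates to Gao, Hu and Wen \cite{GHW}.

Reflected BSDEs, introduced in \cite{EKPPQ} and extended to jumps in \cite{Es,HO,QS}, describe values of optimal stopping problems. Their mean-field limits were first studied by Li \cite{Li}. Motivated by life insurance, Djehiche, Elie and Hamad\`ene \cite{DEH} considered the constraint
\[
Y_t\ge h(t,Y_t,\P_{Y_t}),
\]
in which the reward for stopping depends on the values of the whole population. Djehiche, Dumitrescu and Zeng \cite{DDZ}, whose paper is our starting point, allowed jumps, introduced the associated system of interacting nonlinear Snell envelopes, and proved propagation of chaos.

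Let $\gamma_1,\gamma_2$ be the Lipschitz constants of $h$ in the state and in the law. Well-posedness is proved in \cite{DDZ} for $\gamma_1^p+\gamma_2^p<2^{2-3p/2}$, and convergence under stronger bounds. Hu, Moreau and Wang \cite{HMW} solve the limit equation with bounded data for $\gamma_1+\gamma_2<1$. Lin and Xu \cite{LX} treat marked point processes and give rates for bounded data. To our knowledge, every uniqueness or convergence result for this model requires at least $\gamma_1+\gamma_2<1$. The reason is that the obstacle acts instantaneously, so that shortening the horizon does not improve the contraction constant. Mean reflection \cite{BH,HLi} and normal reflection under a concave constraint \cite{Qian} lead to different dynamics and do not cover this model.

This leaves two questions. Which interactions give a well-posed equation and a mean-field limit, once contraction is lost? And how does the particle system fluctuate around its limit?

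\paragraph{Main contributions.} We describe the dependence of the obstacle on the law by a sublinear functional $\Lambda$, called a gauge, which records the sign and the structure of the feedback as well as its size. To $\Lambda$ we attach an elementary deterministic dynamics on $\R^n$, and we call $\Lambda$ stable if this dynamics is bounded uniformly in $n$.

First, we show that stability is the exact condition (Theorem \ref{main}). If $\Lambda$ is stable, then for every Lipschitz driver and every horizon, the limit equation and the particle systems are well posed and the whole solution $(Y,Z,U,K)$ propagates chaos. If not, uniqueness and propagation of chaos both fail for obstacles with gauges arbitrarily close to $\Lambda$.

Second, we compute the stable region for two basic classes (Theorem \ref{thresholds}). Obstacles depending on $\E[Y_t]$ with slopes in $[-a,b]$ form a stable class exactly when
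\begin{equation}\label{bstar}
b<b^*(a),\qquad b^*(a):=1\ \text{ for }a\le1,\qquad b^*(a):=\frac{a}{2e^{(a-1)/2}-1}\ \text{ for }a>1.
\end{equation}
In particular, \emph{an obstacle which is a nonincreasing Lipschitz function of the mean needs no smallness condition}. Obstacles which are nonincreasing for the stochastic order and $a$-Lipschitz for $\W_r$ form a stable class exactly when $a^r<\pi/2$. Above either threshold, uniqueness fails within the class itself.

Third, we prove a functional central limit theorem, valid for every stable gauge, for smooth interactions through finitely many statistics (Theorem \ref{CLT}). It appears to be new even in the contraction regime. It requires the limiting optimal stopping times to be unique, and Remark \ref{nongauss} shows that the limit can otherwise be non-Gaussian. We do not identify the general non-Gaussian limit. Note also that the criterion concerns classes of obstacles rather than a single one, and that we assume moments of order $p>2$.

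The main tool is an estimate in the maximum norm whose constant does not depend on the number of particles (Proposition \ref{key}). The use of an invariant convex body comes from the work of Dupuis and Ishii \cite{DI} on the deterministic Skorokhod problem; see also \cite{DR,KV}. For backward equations the integrands $(Z,U)$ create a new difficulty, because the standard estimates control them only in a H\"older fashion by the obstacle. We remove the driver separately on each excursion of each coordinate. Backward systems in an orthant were treated in \cite{Ra} under the contraction-type condition of Harrison and Reiman \cite{HR}. Our counterexamples are related to the spiralling examples for Skorokhod problems, see \cite{BEK}, and bounds which are insensitive to the strength of a negative feedback have a precedent for Volterra equations in \cite{Lev}. Existence is obtained by continuation, as in \cite{HP}. The differentiation in Section \ref{sec:fluct} is a counterpart of the directional derivatives of Skorokhod maps, see \cite{LR}.

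\paragraph{Organization of the paper.} Section \ref{sec:gauge} states the criterion and computes the thresholds. Section \ref{sec:wp} contains the dimension-free estimate and the well-posedness results. Section \ref{sec:chaos} proves propagation of chaos and the necessity of stability. Section \ref{sec:fluct} deals with fluctuations. Standard estimates are collected in the Appendix.

\paragraph{Notation.} Fix $T>0$ and $p>2$. Let $B$ be a Brownian motion and $\tilde N$ an independent compensated Poisson random measure with $\sigma$-finite intensity $\nu(de)dt$ on $\R^*\times[0,T]$. They generate the completed filtration $\mathbb F$. Let $(B^i,\tilde N^i)_{i\ge1}$ be independent copies, and let $\mathbb F^n$ be generated by the first $n$ of them. The copy of an $\mathbb F$-measurable object built on the $i$th noise carries the superscript $i$.
\begin{itemize}
\item We write $V=(Z,U)$, with values in $\mathfrak h:=\R\times L^2_\nu$, and $V\,dM:=Z\,dB+\int U(e)\tilde N(dt,de)$. In $\mathbb F^n$, integrands take values in the Hilbert space $\mathfrak h^n$ and $V\,dM:=\sum_jV^j\,dM^j$.
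\item $\E_t$ is the conditional expectation in the filtration at hand, and $|x|_T:=\sup_{t\le T}|x_t|$.
\item $\Sc^q$ is the space of adapted c\`adl\`ag processes with $|Y|_T\in L^q$, and $\Ac^q$ is the subset of predictable nondecreasing processes starting from $0$. $\Hc^q$ is the space of predictable processes with $(\int_0^T|V_t|^2dt)^{1/2}\in L^q$.
\item $\W_p$ is the Wasserstein distance on $\mathcal P_p(\R)$.
\item A vector $u\in\R^n$ is regarded as a random variable under the uniform law on $\{1,\dots,n\}$. Its law is $L_n[u]:=\frac1n\sum_i\delta_{u_i}$, its mean is $\langle u\rangle$, and $\|u\|_p^p=\frac1n\sum_i|u_i|^p$. We set $|u|_\infty:=\max_i|u_i|$, and $(\eb_i)$ is the canonical basis.
\end{itemize}
Constants $C$ may change from line to line and never depend on $n$.

\section{Mean-field reflected BSDEs with jumps and stable gauges}\label{sec:gauge}

\begin{Definition}
A solution of the mean-field reflected BSDE with data $(f,h,\xi)$ is a triple $(Y,V,K)\in\Sc^p\times\Hc^p\times\Ac^p$ such that
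\begin{equation}\label{MF}
\begin{cases}
Y_t=\xi+\int_t^Tf(s,Y_s,V_s,\P_{Y_s})\,ds+K_T-K_t-\int_t^TV_s\,dM_s,\\[2pt]
Y_t\ge h(t,\P_{Y_t})\ \text{ for }t<T,\qquad\int_0^T\big(Y_{t-}-h(t-,\P_{Y_{t-}})\big)\,dK_t=0.
\end{cases}
\end{equation}
A solution of the particle system is a family $(Y^{i,n},V^{i,n},K^{i,n})_{i\le n}$ in the same spaces over $\mathbb F^n$ such that, with $\Y^n=(Y^{i,n})_{i\le n}$ and $V^{i,n}=(V^{i,j,n})_{j\le n}$,
\begin{equation}\label{PS}
\begin{cases}
Y^{i,n}_t=\xi^{i,n}+\int_t^Tf^i(s,Y^{i,n}_s,V^{i,i,n}_s,L_n[\Y^n_s])\,ds+K^{i,n}_T-K^{i,n}_t-\int_t^TV^{i,n}_s\,dM_s,\\[2pt]
Y^{i,n}_t\ge h^i(t,L_n[\Y^n_t])\ \text{ for }t<T,\qquad\int_0^T\big(Y^{i,n}_{t-}-h^i(t-,L_n[\Y^n_{t-}])\big)\,dK^{i,n}_t=0.
\end{cases}
\end{equation}
\end{Definition}

As the constraint is imposed for $t<T$, no compatibility condition at $T$ is needed. If $f$ satisfies the usual comparison condition in the jump variable, these processes are nonlinear Snell envelopes \cite{QS,DDZ}. We use such a condition only in Section \ref{sec:fluct}.

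\begin{Definition}
A \emph{gauge} is a subadditive, positively homogeneous map $\Lambda:L^p(0,1)\to[0,\infty)$ which depends only on the law of its argument and satisfies $\Lambda\le\gamma\|\cdot\|_p$ for some $\gamma<\infty$. It is thus defined on all $p$-integrable random variables, and in particular on each $\R^n$. A function $F$ on $\mathcal P_p(\R)$ \emph{has gauge} $\Lambda$ if
\[
F(\P_X)-F(\P_{X'})\le\Lambda(X-X')\qquad\text{for all }X,X'\in L^p.
\]
For $\eta>0$ we set $\Lambda^\eta:=\Lambda+\eta\|\cdot\|_p$.
\end{Definition}

A function with gauge $\Lambda$ is $\gamma$-Lipschitz for $\W_p$, and every $\gamma$-Lipschitz function has gauge $\gamma\|\cdot\|_p$.

\begin{Assumption}\label{A}
\begin{itemize}
\item[(i)] $f(t,\omega,y,v,\mu)$ is predictable in $(t,\omega)$ and $C_f$-Lipschitz in $(y,v,\mu)\in\R\times\mathfrak h\times\mathcal P_p(\R)$, and $f(\cdot,0,0,\delta_0)\in\Hc^p$.
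\item[(ii)] $h(\cdot,\mu)\in\Sc^p$ for each $\mu$, and $h(t,\omega,\cdot)$ has gauge $\Lambda$ for each $(t,\omega)$.
\item[(iii)] $\xi\in L^p(\mathcal F_T)$ and $\xi^{i,n}\in L^p(\mathcal F^n_T)$.
\end{itemize}
\end{Assumption}

\begin{Remark}
Obstacles $\tilde h(t,y,\mu)$ that depend on the state, as in \cite{DEH,DDZ}, are included. Suppose that $\tilde h$ is $\gamma_1$-Lipschitz in $y$ with $\gamma_1<1$ and satisfies (ii) for each $y$. Let $h(t,\mu)$ be the fixed point of $\tilde h(t,\cdot,\mu)$. It is c\`adl\`ag in $t$, and $y-\tilde h(t,y,\mu)$ has the sign of $y-h(t,\mu)$, also for left limits. Hence $\tilde h$ and $h$ define the same equations. If $D:=h(t,\P_X)-h(t,\P_{X'})>0$, then $D\le\gamma_1D+\Lambda(X-X')$. So $h$ has gauge $\Lambda/(1-\gamma_1)$.
\end{Remark}

\begin{Definition}
For $u,v\in\R^n$ and $c\ge0$, write $u\to_cv$ if, for each $i$,
\[
v_i=u_i\qquad\text{or}\qquad-\Lambda(-v)-c\le v_i\le\Lambda(v)+c.
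\]
A \emph{$c$-chain} is a sequence $u^0\to_cu^1\to_c\cdots$. Let $R(\Lambda)$ be the supremum of $|u|_\infty$ over all $n$ and all $u\in\R^n$ that can be reached from $0$ by a finite $1$-chain. The gauge is \emph{stable} if $R(\Lambda)<\infty$. A \emph{germ} is a sequence $(v^j)_{j\ge0}$ in some $\R^d$ such that $v^0\ne0$, $\sum_j|v^j|_\infty<\infty$ and $v^{j+1}\to_0v^j$ for all $j$.
\end{Definition}

One should think of $u$ as the difference of two solutions, followed backward in time. A coordinate keeps its value until the particle is reflected. It is then reset to the difference of the two obstacles, which $\Lambda$ controls up to an external error $c$. A germ is a difference that arises from nothing.

\begin{Theorem}[The criterion]\label{main}
For a gauge $\Lambda$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is stable.
\item[(ii)] There is $\eta>0$ such that \eqref{MF} has exactly one solution for all data satisfying Assumption \ref{A} with gauge $\Lambda^\eta$.
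\item[(iii)] There is $\eta>0$ such that, for all such data and $\xi^{i,n}=\xi^i$, the systems \eqref{PS} have solutions and, for every sequence of exchangeable solutions and every $t$, $L_n[\Y^n_t]$ converges in probability to a deterministic measure.
\end{itemize}
\end{Theorem}

The proof is completed at the end of Section \ref{sec:chaos}. We first determine which gauges are stable.

\begin{Lemma}\label{elem}
\begin{itemize}
\item[(a)] If $\eta R(\Lambda)<1$, every gauge $\Lambda'\le\Lambda^\eta$ is stable.
\item[(b)] A gauge with a germ is not stable.
\item[(c)] If a $0$-chain leads from some $u\ne0$ to a permutation of $\lambda u$, with $|\lambda|>1$, then there is a germ.
\end{itemize}
\end{Lemma}

\begin{proof}
Multiplying a $c$-chain by $\lambda\in\R$ and permuting the coordinates gives a $|\lambda|c$-chain. For (a), a $1$-chain for $\Lambda'$ which starts from $0$ and has $\max_j|u^j|_\infty=m$ is a $(1+\eta m)$-chain for $\Lambda$. Hence $m\le R(\Lambda)(1+\eta m)$. For (b), given $\lambda>0$ we have $0\to_1\lambda v^j$ for large $j$, so $\lambda v^0$ can be reached. For (c), extend the chain backward by permuted copies multiplied by $\lambda^{-1},\lambda^{-2},\dots$
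\end{proof}

Since $R(0)=1$, the gauge $\gamma\|\cdot\|_p$ is stable for $\gamma<1$. This is the contraction regime. For $a,b\ge0$ and $1\le r\le p$, consider now
\[
\Lambda_{a,b}(X):=b\,(\E X)^++a\,(\E X)^-,\qquad\Lambda^\downarrow_{a,r}(X):=a\|X^-\|_r .
\]
The functions with gauge $\Lambda_{a,b}$ are the functions of the mean with slopes in $[-a,b]$. The functions with gauge $\Lambda^\downarrow_{a,r}$ are those which are nonincreasing for the stochastic order and $a$-Lipschitz for $\W_r$; to see this, compare $X$ and $X'$ with $X\wedge X'$.

\begin{Theorem}[Exact thresholds]\label{thresholds}
\begin{itemize}
\item[(a)] $\Lambda_{a,b}$ is stable if and only if $b<b^*(a)$, where $b^*$ is given by \eqref{bstar}.
\item[(b)] $\Lambda^\downarrow_{a,r}$ is stable if and only if $a^r<\pi/2$.
\end{itemize}
If $b>b^*(a)$, respectively $a^r>\pi/2$, the gauge has a germ, and there are bounded data with this gauge and $f=0$ for which \eqref{MF} has two distinct solutions.
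\end{Theorem}

\begin{proof}
\step1 \emph{A sufficient condition.} Let $\psi:[0,1]\to(0,\infty)$ be continuous and nonincreasing, and put
\[
\Psi(s):=\int_0^s\psi,\qquad\|v\|_\Psi:=\max_{\emptyset\ne A\subset\{1,\dots,n\}}\frac{|\frac1n\sum_{i\in A}v_i|}{\Psi(|A|/n)}.
\]
Then $|v|_\infty\le\psi(0)\|v\|_\Psi$. Say that $v$ is \emph{saturated} by $A\neq\emptyset$ if $\|v\|_\Psi=1$ and $\frac1n\sum_Av_i=\Psi(s)$, where $s=|A|/n$. In that case, removing one index from $A$ gives
\begin{equation}\label{sat}
v_i\ge n\big(\Psi(s)-\Psi(s-1/n)\big)\ge\psi(s),\qquad i\in A.
\end{equation}
We claim that $\Lambda$ is stable if, for some $\theta<1$ and all $n$,
\begin{equation}\label{profile}
\Lambda(v)\le\theta\psi(s)\quad\text{whenever $v$ is saturated by a set of size $sn$.}
\end{equation}
Indeed, let $u\to_1v$ with $\lambda:=\|v\|_\Psi>\|u\|_\Psi$. After a change of sign, $v/\lambda$ is saturated by some $A$, and $v_i\ne u_i$ for some $i\in A$. Thus $\lambda\psi(s)\le v_i\le\Lambda(v)+1\le\lambda\theta\psi(s)+1$. So $\|\cdot\|_\Psi$ never exceeds $1/((1-\theta)\psi(1))$ along a $1$-chain from $0$.

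\step2 \emph{Stability in (a).} For $a>1$ let $\beta:=b^*(a)$, $s_0:=(a-1)/(2a)$, and
\[
\psi(s):=\max\{(a+\beta)e^{-as}-\beta,\ \beta\}.
\]
The definition of $b^*$ says that $(a+\beta)e^{-as_0}=2\beta$, so the two branches meet at $s_0<1/2$. We find $\Psi(1)=1-\beta/a+\beta(1-2s_0)=1$. For $s\le s_0$ we have $\Psi(1-s)=1-\beta s$, whence $a(\Psi(1-s)-\Psi(s))=\psi(s)$. The left-hand side decreases in $s$, and therefore
\[
\psi(s)=\max\big\{\beta\Psi(1),\ a(\Psi(1-s)-\Psi(s))\big\},\qquad0\le s\le1.
\]
A saturated $v$ satisfies $\langle v\rangle\le\Psi(1)$ and $-\langle v\rangle\le\Psi(1-s)-\Psi(s)$. Hence \eqref{profile} holds for $\theta\Lambda_{a,b^*(a)}$, for all $\theta<1$. Finally, if $a\ge0$ and $b<b^*(a)$, continuity of $b^*$ gives $a'>1$ and $\theta<1$ with $\Lambda_{a,b}\le\theta\Lambda_{a',b^*(a')}$.

\step3 \emph{Germs in (a).} If $b\ge1$, then $0\to_01$ in $\R$, which gives a germ. Let now $a>1$ and $b^*(a)<b<1$, and set $m:=\lfloor s_0n\rfloor$. Start from $u\in\R^n$ and a set $O$ of $m$ indices with $P:=\frac1n\sum_Ou_i\ne0$. Reset all the other coordinates to $bx_0$, where $x_0:=P/(1-b(1-m/n))$ is the resulting mean. Then choose a set $O'$ of $m$ indices disjoint from $O$, and reset them one at a time to $-ax_1,\dots,-ax_m$, where $x_k$ is the mean after the $k$th reset. This is a $0$-chain. From $x_k=x_{k-1}-(bx_0+ax_k)/n$ we get $ax_k+bx_0=(a+b)x_0(1+a/n)^{-k}$. The normalized sum over $O'$ is therefore $-\lambda_nP$, with
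\[
\lim_{n\to\infty}\lambda_n=\frac{\frac{a+b}a(1-e^{-as_0})-bs_0}{1-b(1-s_0)}=1+\frac{2b-(a+b)e^{-(a-1)/2}}{a\,(1-b(1-s_0))}>1.
\]
Fix $n$ with $\lambda_n>1$ and repeat, with $O'$ in place of $O$. All values assigned in a round are fixed multiples of the current $P$. So from the third round on, each round multiplies the vector by $-\lambda_n$, up to a permutation. Lemma \ref{elem}(c) applies.

\step4 \emph{Part (b).} Let first $r=1$. If $a<\omega<\pi/2$, take $\Psi(s)=\sin(\omega s)$. By \eqref{sat} a saturated $v$ is positive on $A$, so
\[
a\|v^-\|_1\le a\sin(\omega(1-s))\le a\cos(\omega s)=(a/\omega)\psi(s).
\]
This is \eqref{profile}. If $a>\pi/2$, let $\vartheta:=\pi/(2n-1)$ and $u_k:=\sin((k-1)\vartheta)$. For $k=1,\dots,n$ in turn, reset the $k$th coordinate to
\[
-\frac an\sum_{j>k}u_j=-\frac{a}{2n\sin(\vartheta/2)}\,u_{n+1-k}.
\]
This is a $0$-chain, and $a/(2n\sin(\vartheta/2))\to2a/\pi>1$. Lemma \ref{elem}(c) applies again.

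For general $r$, apply $x\mapsto\operatorname{sgn}(x)|x|^r$ to each coordinate. This identifies the $0$-chains of $\Lambda^\downarrow_{a,r}$ and $\Lambda^\downarrow_{a^r,1}$. For each $a'>a^r$ it also maps $1$-chains of $\Lambda^\downarrow_{a,r}$ to $c$-chains of $\Lambda^\downarrow_{a',1}$, where $c=\sup_{x\ge0}((ax+1)^r-a'x^r)$.

In both (a) and (b) the critical gauges are unstable, by Lemma \ref{elem}(a) and (b). The examples of non-uniqueness are given by Proposition \ref{counter} below.
\end{proof}

\section{Existence and uniqueness for the interacting Snell envelopes and their limit}\label{sec:wp}

In this section $\Lambda$ is stable and $R:=R(\Lambda)$.

\begin{Lemma}\label{norm}
For each $n$ there is a norm $|\cdot|_*$ on $\R^n$ such that $|x|_*\le|x|_\infty\le R|x|_*$ and
\begin{equation}\label{dirder}
x_i<\Lambda(x)+|x|_*\quad\Longrightarrow\quad|x+s\eb_i|_*\le|x|_*\ \text{ for all small }s>0.
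\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the closed convex hull of the set of points reached from $0$ by $1$-chains. It is symmetric and $[-1,1]^n\subset\mathcal B\subset[-R,R]^n$. Let $|\cdot|_*$ be the norm with unit ball $\mathcal B$. Note that $\Lambda(\eb_i)<1$, since otherwise $0\to_1s\eb_i$ for all $s>0$.

To prove \eqref{dirder} we may assume $|x|_*=1$. By the Hahn--Banach theorem there is a linear form $\ell\le\Lambda$ with $\ell(x)=\Lambda(x)$. The affine map
\[
Pu:=u+\frac{\ell(u)+1-u_i}{1-\ell(\eb_i)}\,\eb_i
\]
satisfies $(Pu)_i=\ell(Pu)+1$, so $u\to_1Pu$ for every $u$. Hence $P\mathcal B\subset\mathcal B$. Since $Px=x+s\eb_i$ with $s>0$, the claim follows by convexity.
\end{proof}

\begin{Proposition}[Dimension-free estimate]\label{key}
Let $\eps\in L^2$ and $\eps_t:=\E_t[\eps^2]^{1/2}$. For $i\le n$, let $X^i\in\Sc^2$, $V^i\in\Hc^2$ and $K^i,\bar K^i\in\Ac^2$ be processes over $\mathbb F^n$ such that
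\[
dX^i_t=-g^i_t\,dt-dK^i_t+d\bar K^i_t+V^i_t\,dM_t,\qquad X^i_T=0,\qquad|g^i_t|\le C_0\big(|X_t|_\infty+|V^i_t|+\eps_t\big),
\]
and
\begin{equation}\label{contact}
X^i_{t-}\le\Lambda(X_{t-})+\eps_{t-}\quad dK^i\text{-a.e.},\qquad-X^i_{t-}\le\Lambda(-X_{t-})+\eps_{t-}\quad d\bar K^i\text{-a.e.}
\end{equation}
Then $|X_t|_\infty\le C\eps_t$ for all $t$, where $C$ depends only on $R,\gamma,C_0$ and $T$.
\end{Proposition}

\begin{proof}
It is enough to find $\delta\in(0,1]$ and $C$, depending only on $R,\gamma,C_0$, such that $t_1-t_0\le\delta$ and $|X_{t_1}|_\infty\le\eps_{t_1}$ imply $|X|_\infty\le C\eps$ on $[t_0,t_1]$. Indeed, the hypotheses persist when $\eps$ is multiplied by a constant larger than one, so we can then iterate backward from $T$. We work on $[t_0,t_1]$. Let $\Sigma$ be the Snell envelope of $|X_t|_\infty^2+\eps_t^2$ on this interval, that is, the smallest c\`adl\`ag supermartingale above it. Fix $\eta>0$.

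\step1 \emph{Removing the drivers on excursions.} Put
\[
E^i_t:=\max\{X^i_t-\Lambda(X_t),\ -X^i_t-\Lambda(-X_t)\}-\eps_t,
\]
and define $\tau^i_0:=t_0$,
\[
\sigma^i_k:=\inf\{t\ge\tau^i_{k-1}:E^i_t\ge2\eta\}\wedge t_1,\qquad\tau^i_k:=\inf\{t\ge\sigma^i_k:E^i_t\le\eta\}\wedge t_1.
\]
Since $E^i$ is c\`adl\`ag, almost surely these times equal $t_1$ for large $k$. Let $J^i:=\bigcup_k(\sigma^i_k,\tau^i_k]$. We have $E^i_{t-}\ge\eta$ on $J^i$, and $E^i_{t-}\le2\eta$ on $(t_0,t_1]\setminus J^i$.

On $J^i$, condition \eqref{contact} and $\Lambda\ge0$ imply $X^i_{t-}<0$ $dK^i$-a.e.\ and $X^i_{t-}>0$ $d\bar K^i$-a.e. So the reflection terms in It\^o's formula for $(X^i)^2$ are nonnegative there. Moreover, predictable processes have no common jumps with $\int V^idM$. For a stopping time $\rho\in[\sigma^i_k,\tau^i_k]$ we obtain
\[
\E_\rho\int_\rho^{\tau^i_k}|V^i_s|^2ds\le\E_\rho\Big[|X^i_{\tau^i_k}|^2+2\int_\rho^{\tau^i_k}|X^i_s||g^i_s|\,ds\Big]\le C\Sigma_\rho+\frac12\E_\rho\int_\rho^{\tau^i_k}|V^i_s|^2ds.
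\]
By the Cauchy--Schwarz inequality, there is $C_1=C_1(C_0)$ such that
\[
\E_\rho\int_\rho^{\tau^i_k}|g^i_s|\,ds\le A_\rho,\qquad A_t:=C_1\sqrt{\delta\Sigma_t}.
\]
Introduce the square-integrable martingales $Q^{i,k}_t:=\E_t\int_{\sigma^i_k}^{\tau^i_k}g^i_s\,ds$, and set
\[
D^i_t:=\sum_k\ind_{[\sigma^i_k,\tau^i_k)}(t)\Big(Q^{i,k}_t-\int_{\sigma^i_k}^tg^i_s\,ds\Big),\qquad\tilde X:=X-D.
\]
Then $|D_t|_\infty\le A_t$, and $\tilde X$ stopped at $\rho_k:=\min_i\tau^i_k$ is a semimartingale. The bracket in the definition of $D^i$ vanishes at $t=\tau^i_k$. Therefore
\begin{equation}\label{nodrift}
d\tilde X^i=-dK^i+d\bar K^i+V^idM-dQ^{i,k}\qquad\text{on }(\sigma^i_k,\tau^i_k].
\end{equation}
The process $\lambda_t:=\eps_t+(1+\gamma)A_t+2\eta$ is a supermartingale, by concavity of the square root. Consider the inequalities
\begin{equation}\label{two}
\tilde X^i_{t-}\le\Lambda(\tilde X_{t-})+\lambda_{t-},\qquad-\tilde X^i_{t-}\le\Lambda(-\tilde X_{t-})+\lambda_{t-}.
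\end{equation}
As $\Lambda$ is $\gamma$-Lipschitz for $|\cdot|_\infty$, the first holds $dK^i$-a.e., the second holds $d\bar K^i$-a.e., and both hold outside $J^i$.

\step2 \emph{A submartingale.} Let $\phi$ be the convolution of $|\cdot|_*$ with a smooth even probability density supported in $\{|y|_\infty\le\eta\}$. It is smooth, even, convex and Lipschitz, and it differs from $|\cdot|_*$ by at most $\eta$. Suppose that $|x|_*\ge\lambda+(3+\gamma)\eta$. If $x_i\le\Lambda(x)+\lambda$, then every $x+y$ with $|y|_\infty\le\eta$ satisfies the hypothesis of \eqref{dirder}, so $\partial_i\phi(x)\le0$. Symmetrically, $-x_i\le\Lambda(-x)+\lambda$ implies $\partial_i\phi(x)\ge0$.

Fix $t$ and let $\rho:=\inf\{s\ge t:|\tilde X_s|_*\le\lambda_s+(3+\gamma)\eta\}$. We have $\rho\le t_1$, since $\tilde X_{t_1}=X_{t_1}$. By \eqref{two}, on $(t,\rho]$ the process $\partial_i\phi(\tilde X_-)$ vanishes outside $J^i$, is nonpositive $dK^i$-a.e., and is nonnegative $d\bar K^i$-a.e. Convexity, It\^o's formula and \eqref{nodrift} give, on $(t,\rho\wedge\rho_k]$,
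\[
d\phi(\tilde X)\ge\sum_i\ind_{J^i}\,\partial_i\phi(\tilde X_-)\,d\tilde X^i\ge\sum_i\sum_{l\le k}\ind_{(\sigma^i_l,\tau^i_l]}\,\partial_i\phi(\tilde X_-)\,\big(V^idM-dQ^{i,l}\big).
\]
The right-hand side is a martingale increment. Since $|\tilde X|^2_\infty\le C\Sigma$, the values of $\phi(\tilde X)$ at stopping times are bounded in $L^2$. Letting $k\to\infty$ we get $\phi(\tilde X_t)\le\E_t\phi(\tilde X_\rho)$, and hence
\[
|\tilde X_t|_*\le\E_t\lambda_\rho+(5+\gamma)\eta\le\lambda_t+(5+\gamma)\eta.
\]

\step3 \emph{Conclusion.} We have $|X|_\infty\le R|\tilde X|_*+A$, and $A$ does not depend on $\eta$. Letting $\eta\to0$,
\[
|X_t|_\infty\le R\eps_t+\big(1+R(1+\gamma)\big)C_1\sqrt{\delta\Sigma_t}.
\]
For small $\delta$ this yields $|X_t|^2_\infty+\eps_t^2\le(2R^2+1)\eps_t^2+\frac12\Sigma_t$. The right-hand side is a supermartingale, so it dominates $\Sigma$. Thus $\Sigma_t\le2(2R^2+1)\eps_t^2$.
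\end{proof}

By a \emph{perturbation} of \eqref{MF} or \eqref{PS} we mean the addition of given processes to the drivers, and of given adapted c\`adl\`ag processes to the obstacles.

\begin{Proposition}\label{stab}
Let Assumption \ref{A} hold with a stable gauge. Consider two perturbed versions of the same equation, with the same terminal values, whose perturbations differ by at most $\eps$ for all times and all particles.
\begin{itemize}
\item[(a)] For \eqref{PS} and $\eps\in L^2$, square-integrable solutions satisfy $|\Y^n_t-\bar\Y^n_t|_\infty\le C\,\E_t[\eps^2]^{1/2}$.
\item[(b)] For \eqref{MF} and constant $\eps$, solutions satisfy $|Y_t-\bar Y_t|\le C\eps$.
\end{itemize}
The constant depends only on $R,\gamma,C_f$ and $T$.
\end{Proposition}

\begin{proof}
(a) An adapted process bounded by $\eps$ is bounded by $\E_t[\eps^2]^{1/2}$. When $K^{i,n}$ increases, $Y^{i,n}_{t-}$ is on its obstacle, while $\bar Y^{i,n}_{t-}$ is above its own. The gauge inequality thus gives the first half of \eqref{contact} for $X=\Y^n-\bar\Y^n$. The second half is symmetric, and Proposition \ref{key} applies.

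(b) Take $n$ independent copies $(Y^i,\bar Y^i)$ of $(Y,\bar Y)$. The vectors $\Y$ and $\bar\Y$ solve perturbed particle systems, with perturbations that differ by at most $\eps+Cr_n$, where
\[
r_n:=\sup_t\big(\W_p(L_n[\Y_t],\P_{Y_t})+\W_p(L_n[\bar\Y_t],\P_{\bar Y_t})\big).
\]
By Lemma \ref{LLN}, $r_n\to0$ in $L^p$. Apply (a) to the first coordinate and let $n\to\infty$.
\end{proof}

\begin{Theorem}[Well-posedness]\label{wp}
Let Assumption \ref{A} hold with a stable gauge. Then \eqref{MF} has a unique solution, and so does \eqref{PS} for every $n$.
\end{Theorem}

\begin{proof}
Proposition \ref{stab} gives uniqueness of $Y$. The canonical decomposition of $Y$ determines $V$ and then $K$. For existence, call $\theta\in[0,1]$ \emph{good} if the system \eqref{PS} with obstacles $\theta h^i+\beta^i$ has a solution for all $\beta\in(\Sc^p)^n$. These obstacles have gauge $\Lambda$, so Proposition \ref{stab} holds uniformly in $\theta$.

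\step1 \emph{The value $0$ is good.} Freeze $\mathbf y\in(\Sc^p)^n$ in the measure argument of the drivers, and let $\Y$ solve the resulting $n$ scalar reflected BSDEs (Lemma \ref{standard}). For two inputs, \eqref{A1} and Doob's inequality give
\[
\E\sup_{s\ge t}|\Y_s-\bar\Y_s|_\infty^p\le C\int_t^T\E\sup_{r\ge s}|\mathbf y_r-\bar{\mathbf y}_r|_\infty^p\,ds.
\]
So some iterate of $\mathbf y\mapsto\Y$ is a contraction.

\step2 \emph{Continuation.} Let $\theta$ be good and $\delta>0$. Map $\mathbf y$ to the solution $\Y$ of the system with obstacles
\[
\theta h^i(t,L_n[\Y_t])+\delta h^i(t,L_n[\mathbf y_t])+\beta^i_t.
\]
By Proposition \ref{stab}(a) and Doob's inequality in $L^{p/2}$, this map is $C\delta$-Lipschitz for the norm $\|\sup_t|\mathbf y_t|_\infty\|_p$, with $C$ independent of $\theta$ and $\beta$. Hence $\theta+\delta$ is good if $C\delta<1$ and $\theta+\delta\le1$. We reach $\theta=1$ in finitely many steps.

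\step3 \emph{The limit equation.} We repeat the argument on the complete space of c\`adl\`ag flows $\mu:[0,T]\to\mathcal P_p(\R)$, with the uniform distance and the map $\mu\mapsto(\P_{Y_t})_t$. In Step 1, \eqref{A1} gives $\W_p^2(\P_{Y_t},\P_{\bar Y_t})\le C\int_t^T\W_p^2(\mu_s,\bar\mu_s)\,ds$. In Step 2 we use Proposition \ref{stab}(b) with $\eps=\delta\gamma\sup_t\W_p(\mu_t,\bar\mu_t)$.
\end{proof}

\section{Convergence of the particle system and propagation of chaos}\label{sec:chaos}

\subsection{Stable gauges}

Let $(Y^i,V^i,K^i)$ be the independent copies of the solution of \eqref{MF}, and let $\Y=(Y^1,\dots,Y^n)$.

\begin{Theorem}[Propagation of chaos of the whole solution]\label{chaos}
Let Assumption \ref{A} hold with a stable gauge, and suppose that $\iota_n:=\max_{i\le n}\|\xi^{i,n}-\xi^i\|_p\to0$. Then
\[
\epsilon_n:=\iota_n+\big\|\sup_t\W_p(L_n[\Y_t],\P_{Y_t})\big\|_p\longrightarrow0,
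\]
and for all $i\le n$,
\[
\|Y^{i,n}-Y^i\|_{\Sc^p}+\|V^{i,n}-V^i\eb_i\|^2_{\Hc^p}+\|K^{i,n}-K^i\|^2_{\Sc^p}\le C\epsilon_n.
\]
In particular, any fixed number of particles converge to independent copies of $(Y,Z,U,K)$.
\end{Theorem}

\begin{proof}
Lemma \ref{LLN} gives $\epsilon_n\to0$. Let $\check Y^i$ solve the $i$th equation of \eqref{PS} with the empirical measure replaced by $\P_{Y_t}$. The triple $(Y^i,V^i\eb_i,K^i)$ solves the same equation with terminal value $\xi^i$. So $\|\check Y^i-Y^i\|_{\Sc^p}\le C\iota_n$, by \eqref{A1} and Doob's inequality. The vector $\check\Y$ solves \eqref{PS} up to a perturbation bounded by $\eps:=C\sup_t\W_p(L_n[\check\Y_t],\P_{Y_t})$, and $\|\eps\|_p\le C\epsilon_n$. Proposition \ref{stab}(a) and Doob's inequality give the bound on $Y^{i,n}-Y^i$.

It follows that $\|\sup_t\W_p(L_n[\Y^n_t],\P_{Y_t})\|_p\le C\epsilon_n$. By Lemma \ref{standard}, $K^{i,n}_T$ is then bounded in $L^p$, and \eqref{A2} gives the remaining bounds.
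\end{proof}

Neither the domination of the obstacle nor the continuity of $K$ assumed in \cite{DDZ} is needed here.

\subsection{Unstable gauges}

We shall use that, by the Hahn--Banach theorem, the values $\ell(v)$ of the linear forms $\ell\le\Lambda$ on $\R^n$ fill the interval $[-\Lambda(-v),\Lambda(v)]$.

\begin{Lemma}\label{germ}
If $\Lambda$ is not stable, then $\Lambda^\eta$ has a germ for every $\eta>0$.
\end{Lemma}

\begin{proof}
\step1 \emph{A chain that leaves one block untouched.} Choose $k$ with $\gamma k^{-1/p}\le\eta/2$. A $1$-chain $0=w^0,\dots,w^J$ in $\R^m$ satisfies $|w^J|_\infty\le1+\gamma\max_j\|w^j\|_p$. So there are such chains with $\|w^J\|_p$ arbitrarily large. Let $n:=(k+1)m$, and let $z^j\in\R^n$ consist of $k$ copies of $w^j$ followed by a block of $m$ zeros. The vector made of $k+1$ copies has the law of $w^j$, and its distance to $z^j$ in $\|\cdot\|_p$ is $k^{-1/p}\|z^j\|_p$. Hence $\Lambda(\pm w^j)\le\Lambda^{\eta/2}(\pm z^j)$, and $(z^j)$ is a $1$-chain for $\Lambda^{\eta/2}$. We fix the chain so that
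\[
c\,\|z^J\|_p\ge2,\qquad\text{where }c:=\tfrac\eta2(k+1)^{-1/p}.
\]

Let $I_j:=\{i:z^j_i\ne z^{j-1}_i\}$. For $i\in I_j$ choose a linear form $\ell^j_i\le\Lambda^{\eta/2}$ with $|z^j_i-\ell^j_i(z^j)|\le1$. Given $u\in\R^n$, consider the linear system
\[
v_i=\ell^j_i(v)\quad(i\in I_j),\qquad v_i=u_i\quad(i\notin I_j).
\]
If it has a solution $v\ne0$ for $u=0$, then $(v,0,0,\dots)$ is a germ and we are done. Otherwise it defines a linear map $v=P_ju$.

\step2 \emph{Doubling.} Let $u\ne0$. After a permutation, its $m$ largest coordinates in absolute value lie in the last block. Put
\[
u^j:=P_j\cdots P_1u\pm c\|u\|_p\,z^j,\qquad0\le j\le J,
\]
with the same sign for all $j$. By the triangle inequality, one of the signs gives $\|u^J\|_p\ge2\|u\|_p$. The last block never changes, so $c\|u\|_p\le\frac\eta2\|u^j\|_p$. Thus $|u^j_i-\ell^j_i(u^j)|\le\frac\eta2\|u^j\|_p$ for $i\in I_j$, while $u^j_i=u^{j-1}_i$ for $i\notin I_j$. So $(u^j)$ is a $0$-chain for $\Lambda^\eta$. It satisfies $\|u^j\|_p\le C'\|u\|_p$, with $C'$ independent of $u$.

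\step3 Concatenating such chains gives an infinite $0$-chain with $\|u^{lJ-j}\|_p\le C'2^{-j/J}\|u^{lJ}\|_p$ for $0\le j\le lJ$. Along a subsequence in $l$, the vectors $u^{lJ-j}/\|u^{lJ}\|_p$ converge to some $v^j$ for each $j$. The relation $\to_0$ is closed, so $(v^j)$ is a germ.
\end{proof}

\begin{Proposition}\label{counter}
Suppose that $\Lambda$ has a germ, and let $f=0$.
\begin{itemize}
\item[(a)] There are bounded data with gauge $\Lambda$ for which \eqref{MF} has two distinct solutions.
\item[(b)] For each $\eta>0$ there are bounded data with gauge $\Lambda^\eta$, and exchangeable solutions of \eqref{PS} with $\xi^{i,n}=\xi^i$, such that $L_n[\Y^n_{T/2}]$ converges in law to a random measure that takes two distinct values with probability $1/2$ each.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $(v^j)$ be a germ in $\R^d$.

\step1 \emph{From linear forms to functions of the law.} Let $\ell\le\Lambda$ be linear on $\R^d$. For $0\le\kappa<1/2$, let $I_k:=(\frac{k-1+\kappa}d,\frac{k-\kappa}d)$, and define
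\[
F^\kappa_\ell(\mu):=\int_0^1g^\kappa q_\mu,\qquad g^\kappa:=\sum_{k=1}^d\ell(\eb_k)\frac{\ind_{I_k}}{|I_k|},
\]
where $q_\mu$ is the quantile function of $\mu$. On $\R^{md}$, the map $x\mapsto F^0_\ell(L_{md}[x])$ is continuous and piecewise linear. Each linear piece is $\ell$ applied to the averages of $x$ over $d$ blocks of size $m$. It is bounded above by $\Lambda(x)$, because averaging over blocks is a convex combination of permutations. Integrating along segments and approximating couplings by empirical ones, we see that $F^0_\ell$ has gauge $\Lambda$.

Let $p'$ be the conjugate exponent of $p$. The difference $F^\kappa_\ell-F^0_\ell$ is Lipschitz for $\W_p$ with constant $\|g^\kappa-g^0\|_{p'}$. This tends to $0$ with $\kappa$, uniformly in $\ell\le\Lambda$. We take $\kappa=0$ for (a). For (b) we take $\kappa>0$ so small that all the $F^\kappa_\ell$ have gauge $\Lambda^\eta$.

For a probability vector $\pi$ and $z\in\R^d$, write $\pi[z]:=\sum_k\pi_k\delta_{z_k}$. If $z_1<\dots<z_d$, then
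\begin{equation}\label{exact}
F^\kappa_\ell(\pi[z])=\ell(z)
\end{equation}
for the uniform $\pi$. If $\kappa>0$, this holds for all $\pi$ in a fixed neighbourhood $\mathcal U$ of the uniform vector.

\step2 \emph{The data.} Let $r_j:=\sum_{l\ge j}|v^l-v^{l+1}|_\infty$, $\zeta_k:=k(1+r_0)$, and
\[
y^j:=\zeta+\sum_{l\ge j}(v^l-v^{l+1})^-,\qquad\bar y^j:=\zeta+\sum_{l\ge j}(v^l-v^{l+1})^+=y^j+v^j.
\]
These vectors decrease to $\zeta$ as $j\to\infty$. Their $k$th coordinates lie in $[\zeta_k,\zeta_k+r_j]$, and so they increase with $k$. If $v^j_k=v^{j+1}_k$, put $h_{j,k}:\equiv\zeta_k$. Otherwise choose $\ell\le\Lambda$ with $\ell(v^j)=v^j_k$, and let $h_{j,k}(\mu)$ be the projection of
\[
y^j_k+F^\kappa_\ell(\mu)-\ell(y^j)
\]
onto $[\zeta_k,\zeta_k+r_j]$. The projection preserves the gauge, since gauges are nonnegative.

Let $t_j:=T(1-2^{-j-1})$. Let the type $\vartheta$ be a function of $B_{T/2}$ that is uniform on $\{1,\dots,d\}$. Set $\xi:=\zeta_\vartheta$ and
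\[
h(t,\cdot):=0\ \text{ on }[0,t_0),\qquad h(t,\cdot):=h_{j,\vartheta}\ \text{ on }[t_j,t_{j+1}),\qquad h(T,\cdot):=\xi.
\]
This obstacle is bounded, and it is c\`adl\`ag because $r_j\to0$.

\step3 \emph{The solutions.} Suppose that $z^j\to\zeta$ and
\begin{equation}\label{rec}
z^j_k=\max\{z^{j+1}_k,\ h_{j,k}(\pi[z^j])\}\qquad\text{for all }j,k.
\end{equation}
For uniform $\pi$, set $Y_t:=z^j_\vartheta$ on $[t_j,t_{j+1})$, $Y_T:=\xi$, and $Y_t:=\E_t[z^0_\vartheta]$ before $t_0$. This solves \eqref{MF}: the process $K$ has the jumps $z^j_\vartheta-z^{j+1}_\vartheta$ at the times $t_{j+1}$ and is otherwise constant. If $\pi$ is the empirical law of $\vartheta^1,\dots,\vartheta^n$, the same formula with $\vartheta^i$ gives a solution of \eqref{PS}. Whenever \eqref{exact} holds, both $(y^j)$ and $(\bar y^j)$ satisfy \eqref{rec}. This proves (a).

For any $\pi$, the map $z\mapsto(\sup_{l\ge j}h_{l,k}(\pi[z^l]))_{j,k}$ sends the compact convex set $\prod_{j,k}[\zeta_k,\zeta_k+r_j]$ to itself. It is continuous for the product topology, because $r_j\to0$. The Schauder--Tychonoff theorem gives a fixed point, which satisfies \eqref{rec}. When the empirical law of the types is outside $\mathcal U$, we use such a fixed point. When it is in $\mathcal U$, we use $(y^j)$ or $(\bar y^j)$ according to the sign of $\sum_iB^i_{T/2}$. This solution is exchangeable. By the law of large numbers, $L_n[\Y^n_{T/2}]$ converges in law to $L_d[y^0]$ or $L_d[\bar y^0]$, with equal probabilities.
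\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda$ is stable, so is $\Lambda^\eta$ for small $\eta$, by Lemma \ref{elem}(a). Theorems \ref{wp} and \ref{chaos} then give (ii) and (iii). If $\Lambda$ is not stable, then $\Lambda^{\eta/2}$ has a germ for every $\eta>0$, by Lemma \ref{germ}. Proposition \ref{counter} shows that (ii) and (iii) both fail.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

\subsection{Preliminaries}

In this section Assumption \ref{A} holds with a stable gauge and $p>4$. We take $\xi^{i,n}=\xi^i$ and set $q:=p/2$. We suppose that $f$ and $h$ depend on $\mu$ only through $m=\int\varphi\,d\mu$, where $\varphi\in C^2(\R;\R^d)$ has bounded first and second derivatives. We write $f(t,y,v,m)$, $h(t,m)$, and
\[
m_t:=\E\varphi(Y_t),\qquad m^n_t:=\frac1n\sum_i\varphi(Y^{i,n}_t),\qquad G^n_t:=\frac1{\sqrt n}\sum_i\big(\varphi(Y^i_t)-m_t\big),\qquad S_t:=h(t,m_t).
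\]
Any test function with the same regularity may be added to the components of $\varphi$.

\begin{Assumption}\label{F}
\begin{itemize}
\item[(i)] $f$ and $h$ are differentiable in $(y,v,m)$. Their gradients are bounded and uniformly continuous in these variables, uniformly in $(t,\omega)$. The function $\partial_uf\in L^2_\nu$ takes values in a fixed compact subinterval of $(-1,\infty)$.
\item[(ii)] The processes $Y$, $S$ and $c_t:=\partial_mh(t,m_t)$ are c\`adl\`ag and do not jump at predictable times, and $\xi>S_T$ a.s.
\item[(iii)] For each $t$, the following times agree a.s.:
\[
\tau_t:=\inf\{s\ge t:Y_s=S_s\}\wedge T,\qquad\bar\tau_t:=\inf\{s\ge t:K_s>K_t\}\wedge T.
\]
\end{itemize}
\end{Assumption}

By (ii), $K$ and $m$ are continuous. The times in (iii) are the first and the last optimal stopping times after $t$, so (iii) expresses uniqueness of the optimal time.

Evaluate the derivatives of $f$ along $(t,Y_{t-},V_t,m_t)$, and let
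\[
d\Gamma_t=\Gamma_{t-}(\partial_yf_t\,dt+\partial_vf_t\,dM_t),\qquad\Gamma_0=1.
\]
By (i), $\Gamma$ is positive, and $|\Gamma|_T$ and $|\Gamma^{-1}|_T$ have moments of all orders. For $x\in\mathbb C:=C([0,T];\R^d)$ and $s,t\in[0,T]$, put
\begin{gather*}
J(t,s;x):=\Gamma_t^{-1}\Big(\Gamma_s\,c_s\cdot x_s\,\ind_{\{s<T\}}+\int_t^s\Gamma_r\,\partial_mf_r\cdot x_r\,dr\Big),\\
A(t,s;x):=\varphi'(Y_t)J(t,s;x),\qquad(\Kc x)_t:=\E\big[A(t,\tau_t;x)\big].
\end{gather*}
For a continuous process $w$ with $|w|_T\in L^1$, not necessarily adapted, we denote by ${}^ow$ its optional projection. It is the c\`adl\`ag version of $\E_t[w_t]$; see \cite[VI.47]{DM}.

\begin{Lemma}[Linear response]\label{response}
Under Assumption \ref{F}, $\Kc$ is a bounded operator on $\mathbb C$. Let $w^n$ be a tight sequence of random elements of $\mathbb C$ with $|w^n|_T$ bounded in $L^q$, each a symmetric function of the first $n$ noises. Let $\hat Y^i$ solve the $i$th equation of \eqref{PS} with $m^n$ replaced by $m+n^{-1/2}\,{}^ow^n$. Then
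\[
\Big|\frac1{\sqrt n}\sum_i\big(\varphi(\hat Y^i)-\varphi(Y^i)\big)-{}^o(\Kc w^n)\Big|_T\longrightarrow0\quad\text{in }L^2.
\]
\end{Lemma}

\begin{proof}
The laws of the quantities attached to particle $i$ do not depend on $i$. We omit this index until Step 3.

\step1 \emph{Two-sided bounds.} Let $\hat S$ be the obstacle of $\hat Y$, and put $X:=\sqrt n(\hat Y-Y)$ and $x^n:={}^ow^n$. Proposition \ref{key} with $\Lambda=0$ gives $|X_t|\le C\,\E_t[|w^n|_T^2]^{1/2}$. So $X$ is bounded in $\Sc^q$, and $\hat V-V\eb_i\to0$ in $\Hc^q$ by \eqref{A2}. Since $q>2$, Taylor's formula shows that
\begin{equation}\label{taylor}
\big|\sqrt n(\varphi(\hat Y)-\varphi(Y))-\varphi'(Y)X\big|_T\to0\quad\text{in }L^2.
\end{equation}

Linearize $f$ and $h$ between the two solutions by averaging their gradients along segments. Let $\hat\Gamma,\hat c,\widehat{\partial_mf},\hat J,\hat A$ be defined as above with the averaged gradients. Then $\sqrt n(\hat S-S)=\hat c\cdot x^n$, and $|\hat c-c|_T\to0$ in probability. The averaged gradients of $f$ are bounded and converge in $dt\otimes d\P$-measure. By Gronwall's lemma, $\hat\Gamma-\Gamma\to0$ in $\Sc^2$. All moments of $|\hat\Gamma^{\pm1}|_T$ are bounded. Consequently,
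\begin{equation}\label{hatA}
\sup_{s,t}|\hat A(t,s;w^n)-A(t,s;w^n)|\to0\quad\text{in }L^2.
\end{equation}
For a stopping time $\sigma\ge t$, integration by parts gives
\begin{equation}\label{ibp}
\hat\Gamma_tX_t=\E_t\Big[\hat\Gamma_\sigma X_\sigma+\int_t^\sigma\hat\Gamma_r\,\widehat{\partial_mf}_r\cdot x^n_r\,dr+\sqrt n\int_t^\sigma\hat\Gamma_{r-}\,d(\hat K-K)_r\Big].
\end{equation}
Let $\hat\tau_t:=\inf\{s\ge t:\hat Y_s\le\hat S_s+1/n\}\wedge T$. The process $K$ is constant on $[t,\tau_t]$, and $X\ge\hat c\cdot x^n$ at $\tau_t$ if $\tau_t<T$. The process $\hat K$ is constant on $[t,\hat\tau_t]$, and $X\le\hat c\cdot x^n+n^{-1/2}$ at $\hat\tau_t$ if $\hat\tau_t<T$. Also $X_T=0$. Under the conditional expectation, $x^n$ can be replaced by $w^n$, by the definition of the optional projection. Therefore
\begin{equation}\label{sandwich}
\E_t\hat J(t,\tau_t;w^n)\le X_t\le\E_t\hat J(t,\hat\tau_t;w^n)+Cn^{-1/2}.
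\end{equation}
Moreover, \eqref{ibp} with $\sigma=\hat\tau_t$ gives $\E\int_t^{\hat\tau_t}\hat\Gamma_{r-}\,dK_r\le Cn^{-1/2}$. Hence
\begin{equation}\label{Ksmall}
K_{\hat\tau_t}-K_t\to0\quad\text{in probability, for each }t.
\end{equation}

\step2 \emph{Localizing the stopping times.} Fix $t_0\in[0,T]$. For $\eta>0$ let $[t_-,t_+]:=[t_0-\eta,t_0+\eta]\cap[0,T]$, and
\[
\alpha^\eta:=\inf\{s\ge t_-:Y_s-S_s\le\eta\}\wedge T,\qquad\beta^\eta:=\inf\{s\ge t_+:K_s-K_{t_+}\ge\eta\}\wedge T.
\]
For $t\in[t_-,t_+]$ we have $\alpha^\eta\le\tau_t\le\beta^\eta$. We also have
\begin{equation}\label{loc}
\P\big(\alpha^\eta\le\hat\tau_t\le\beta^\eta\ \text{ for all }t\in[t_-,t_+]\big)\to1.
\end{equation}
Indeed, the lower bound holds when $|\hat Y-Y|_T+|\hat S-S|_T+1/n\le\eta$. The upper bound follows from $\hat\tau_t\le\hat\tau_{t_+}$ and \eqref{Ksmall}.

As $\eta\downarrow0$, $\beta^\eta$ decreases to $\bar\tau_{t_0}=\tau_{t_0}$, and $\alpha^\eta$ increases to some $\alpha\in[t_0,\tau_{t_0}]$. By (ii), the values of $Y,S,c,\Gamma$ at $\alpha^\eta$ converge a.s.\ to their values at $\alpha$. There are two cases. If $\alpha^\eta=T$ for small $\eta$, then $[\alpha^\eta,\beta^\eta]=\{\tau_{t_0}\}$. Otherwise $Y_\alpha=S_\alpha$, so $\alpha=\tau_{t_0}<T$. In this second case, either $\alpha^\eta=\alpha$ for small $\eta$, or $\Gamma c$ is continuous at $\alpha$. Using right-continuity, we conclude that the oscillation of $\Gamma_sc_s\ind_{\{s<T\}}$ on $[\alpha^\eta,\beta^\eta]$ tends to $0$ a.s. Finally, $Y$ and $\Gamma$ are a.s.\ continuous at $t_0$.

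For a compact set $\mathcal C\subset\mathbb C$, it follows that
\[
O(t_0,\eta):=\sup\big\{|A(t,s;x)-A(t_0,\tau_{t_0};x)|:\ x\in\mathcal C,\ t\in[t_-,t_+],\ s\in[\alpha^\eta,\beta^\eta]\big\}
\]
tends to $0$ a.s.\ as $\eta\downarrow0$. It is dominated by a variable with moments of all orders, so $\E\,O(t_0,\eta)\to0$. Since $|(\Kc x)_t-(\Kc x)_{t_0}|\le\E\,O(t_0,\eta)$ for $x\in\mathcal C$ and $t\in[t_-,t_+]$, the operator $\Kc$ maps $\mathbb C$ to $\mathbb C$. It is clearly bounded.

\step3 \emph{Averaging over the particles.} Let $\epsilon>0$. Choose $\mathcal C$ such that $\P(w^n\notin\mathcal C)\le\epsilon$ for all $n$. Cover $[0,T]$ by finitely many intervals $I=[t_-,t_+]$ for which $\E\,O(t_0,\eta)\le\epsilon$. For each of them put
\begin{align*}
Q_n(I):={}&\frac1n\sum_i\sup_{t\in I}\ \max_{s\in\{\tau^i_t,\hat\tau^i_t\}}\big|\hat A^i(t,s;w^n)-A^i(t_0,\tau^i_{t_0};w^n)\big|\\
&+\sup_{t\in I}\Big|\frac1n\sum_iA^i(t_0,\tau^i_{t_0};w^n)-(\Kc w^n)_t\Big|,
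\end{align*}
and let $Q_n:=\max_IQ_n(I)$. For any vector $z$, the function $x\mapsto|\varphi'(Y^i_t)x-z|$ is convex. Taking $z=\E_tA^i(t_0,\tau^i_{t_0};w^n)$, we deduce from \eqref{sandwich} that
\begin{equation}\label{Qn}
\Big|\frac1n\sum_i\varphi'(Y^i_t)X^i_t-{}^o(\Kc w^n)_t\Big|\le\E_tQ_n+Cn^{-1/2}.
\end{equation}
By right-continuity this holds for all $t$ simultaneously.

We now work on $\{w^n\in\mathcal C\}$, up to errors that vanish in $L^2$. By \eqref{hatA} and \eqref{loc}, the first term of $Q_n(I)$ is at most $\frac1n\sum_iO^i(t_0,\eta)$. This is an average of i.i.d.\ variables with mean at most $\epsilon$. The $A^i(t_0,\tau^i_{t_0};\cdot)$ are i.i.d.\ linear maps with square-integrable norms, so their averages converge uniformly on $\mathcal C$. Thus the second term is also at most $\epsilon$. As there are finitely many intervals, $\limsup_n\|Q_n\ind_{\{w^n\in\mathcal C\}}\|_2\le2\epsilon$.

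For fixed $r\in(2,q)$, $Q_n$ is bounded in $L^r$, uniformly in $n$ and in the covering. So $\limsup_n\|Q_n\|_2\le2\epsilon+C\epsilon^{1/2-1/r}$. Doob's inequality in \eqref{Qn}, together with \eqref{taylor}, completes the proof.
\end{proof}

\subsection{The central limit theorem}

\begin{Theorem}[Gaussian fluctuations]\label{CLT}
In the setting of this section, let Assumption \ref{F}(i) hold. Then
\begin{equation}\label{rate}
\big\|\max_{i\le n}|Y^{i,n}-Y^i|_T\big\|_q\le Cn^{-1/2}.
\end{equation}
If all of Assumption \ref{F} holds, then $I-\Kc$ is invertible on $\mathbb C$. Write $((I-\Kc)^{-1}x)_t=\int\varrho_t(ds)\,x_s$, with matrix-valued measures $\varrho_t$, and set
\[
\chi_t:=\E_t\int\varrho_t(ds)\big(\varphi(Y_s)-m_s\big).
\]
Then $\sqrt n(m^n-m)$ converges in law in $D([0,T];\R^d)$ to a continuous centered Gaussian process with covariance $\E[\chi_s\chi_t^\top]$.
\end{Theorem}

\begin{proof}
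The vector $\Y$ solves \eqref{PS} up to a perturbation bounded by $Cn^{-1/2}|G^n|_T$. So \eqref{rate} follows from Proposition \ref{stab}(a), Doob's inequality and Lemma \ref{tight}.

\step1 \emph{Invertibility.} For $\theta\in[0,1]$, replace $h(t,m')$ by $(1-\theta)h(t,m_t)+\theta h(t,m')$, and do the same for $f$. The new data satisfy our assumptions with the same gauge and constants. They have the same solution $Y$, and their response operator is $\theta\Kc$.

Apply Lemma \ref{response} to these data with a deterministic $w^n=x\in\mathbb C$. The $\hat Y^i$ are then copies of a single process $\hat Y$. Taking expectations, we get $\sqrt n(\E\varphi(\hat Y)-m)\to\theta\Kc x$ uniformly. Hence $\hat Y$ solves the mean-field equation for the new data, up to a perturbation bounded by $Cn^{-1/2}(|x-\theta\Kc x|_T+o(1))$. Proposition \ref{stab}(b) gives $|\theta\Kc x|_T\le C|x-\theta\Kc x|_T$, and therefore
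\[
|x|_T\le C|(I-\theta\Kc)x|_T,\qquad x\in\mathbb C,\ \theta\in[0,1].
\]
This uniform bound and a Neumann series carry invertibility from $\theta=0$ to $\theta=1$ in finitely many steps.

\step2 \emph{An approximate solution.} Let $\bar G^n$ be the linear interpolation of $G^n$ on the grid of mesh $T/n$. By Lemma \ref{tight}, $\bar G^n$ is tight in $\mathbb C$, $|\bar G^n|_T$ is bounded in $L^q$, and $|\bar G^n-G^n|_T\to0$ in $L^2$. Put $w^n:=(I-\Kc)^{-1}\bar G^n$ and $x^n:={}^ow^n$. Since $G^n$ is adapted, Doob's inequality gives
\[
x^n=G^n+{}^o(\Kc w^n)+o(1)\quad\text{in }\Sc^2.
\]
Let $\hat\Y$ be as in Lemma \ref{response}, and let $\hat m^n:=\frac1n\sum_i\varphi(\hat Y^i)$. That lemma now says that $\sqrt n(\hat m^n-m)-x^n\to0$ in $\Sc^2$. In other words, $\hat\Y$ solves \eqref{PS} up to a perturbation which is $o(n^{-1/2})$ in $L^2$. By Proposition \ref{stab}(a) and the maximal inequality, $\sqrt n\sup_t|\Y^n_t-\hat\Y_t|_\infty\to0$ in probability. Hence
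\[
|\sqrt n(m^n-m)-x^n|_T\to0\quad\text{in probability}.
\]

\step3 \emph{The limit of $x^n$.} For fixed $t$,
\[
w^n_t=\frac1{\sqrt n}\sum_i\zeta^i_t+o(1)\ \text{ in }L^2,\qquad\text{where }\zeta_t:=\int\varrho_t(ds)(\varphi(Y_s)-m_s).
\]
By independence, $x^n_t=n^{-1/2}\sum_i\chi^i_t+o(1)$. The classical central limit theorem identifies the finite-dimensional limits.

It remains to prove $C$-tightness, that is, tightness with continuous limit points. On a cell $[t_k,t_{k+1}]$ of a grid of mesh $\delta$, we have
\[
|x^n_t-\E_tw^n_{t_k}|\le\E_t\sup_{|s-s'|\le\delta}|w^n_s-w^n_{s'}|.
\]
The right-hand side tends to $0$ in $\Sc^2$ as $\delta\to0$, uniformly in $n$. Up to $o(1)$ in $\Sc^2$, each process $t\mapsto\E_tw^n_{t_k}$ is a normalized sum of independent copies of the martingale $\E_t\zeta_{t_k}$. It is $C$-tight by Lemma \ref{tight}. So $x^n$ is $C$-tight.
\end{proof}

\begin{Remark}
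Assumption \ref{F} is compatible with feedback of any strength. Take $f=B_t$, $\xi=0$, $\varphi(y)=y$ and $h(t,m)=-1-am$, with any $a\ge0$. Here $m_t=\E[K_T-K_t]$ is nonnegative and nonincreasing. So $S\le-1$ is nondecreasing, which makes $K$, and then $m$ and $S$, continuous. We have $Y_t=\Phi(t,B_t)$, where $\Phi(t,\cdot)$ is a supremum of affine functions, and both $\E_t[\tau_t-t]$ and $\E_t[\bar\tau_t-t]$ are subgradients of it at $B_t$. For $t>0$ the law of $B_t$ has no atoms, so they agree and $\tau_t=\bar\tau_t$. The case $t=0$ follows because $Y_0>S_0$.
\end{Remark}

\begin{Remark}[Non-Gaussian fluctuations]\label{nongauss}
Assumption \ref{F}(iii) cannot be dropped. Take $T=2$, $f=0$, $\xi=B_2$, $\varphi(y)=y$ and $h(t,m)=B_t-am-(t-1)^+$, with $a>0$. Then $Y=B$, $K=0$, $m=0$, and (i) and (ii) hold. Let $W:=n^{-1/2}\sum_iB^i$, which is a Brownian motion. Substitution shows that $Y^{i,n}=B^i+n^{-1/2}D$, where $D$ is the Snell envelope of
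\[
-\frac{aW_t+\sqrt n\,(t-1)^+}{1+a}\,\ind_{\{t<2\}}.
\]
Stopping at time $1$ or $2$ gives $D_1\ge\frac a{1+a}W_1^-$. Bounding the reward by its supremum over $[1,2]$ and using dominated convergence, we see that the difference tends to $0$ in $L^1$. Thus $\sqrt n\,m^n_1=W_1+D_1$ converges in law to $W_1+\frac a{1+a}W_1^-$, which is neither Gaussian nor centered. The example also shows that the order in \eqref{rate} is attained.
\end{Remark}

\appendix
\section{Technical results}

\begin{Lemma}[Scalar reflected BSDEs]\label{standard}
Let $q>2$ and work in $\mathbb F^n$. Let $g(t,y,v)$ be a Lipschitz driver with $g(\cdot,0,0)\in\Hc^q$, and let $\xi\in L^q$ and $S\in\Sc^q$. The reflected BSDE with these data has a unique solution in $\Sc^q\times\Hc^q\times\Ac^q$. Its norm is at most $C(\|\xi\|_q+\|g(\cdot,0,0)\|_{\Hc^q}+\|S\|_{\Sc^q})$.

For two sets of data, denote differences by $\delta$, with $\delta g_s:=(g-\bar g)(s,\bar Y_s,\bar V_s)$. Then
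\begin{gather}
|\delta Y_t|^2\le C\,\E_t\Big[|\delta\xi|^2+\int_t^T|\delta g_s|^2ds\Big]\qquad\text{if }S=\bar S,\label{A1}\\
\|\delta V\|^2_{\Hc^q}+\|\delta K\|^2_{\Sc^q}\le C\big(\|\delta Y\|^2_{\Sc^q}+\|\delta g\|^2_{\Hc^q}+\|\delta Y\|_{\Sc^q}\|K_T+\bar K_T\|_q\big).\label{A2}
\end{gather}
The constants depend only on $q$, $T$ and the Lipschitz constants.
\end{Lemma}

\begin{proof}
After replacing $S_T$ by $\xi$, existence and uniqueness in $L^2$ are classical \cite{Es,HO,QS}. So are the following consequences of It\^o's formula, whose constants do not involve the number of noises: inequality \eqref{A1}, and
\begin{align*}
|Y_t|^2+\E_t\int_t^T|V_s|^2ds&\le C\,\E_t\Big[\xi^2+|S|_T^2+\int_0^T|g(s,0,0)|^2ds\Big],\\
\E_t\int_t^T|\delta V_s|^2ds&\le C\,\E_t\Big[|\delta Y|_T^2+\int_0^T|\delta g_s|^2ds+|\delta Y|_T(K_T+\bar K_T)\Big].
\end{align*}
Doob's inequality gives the bound on $Y$. The Garsia--Neveu inequality \cite[Chapter VI]{DM} states that a predictable nondecreasing process $A$ with $A_0=0$ and $\E_t[A_T-A_t]\le\E_t\Xi$ satisfies $\|A_T\|_r\le r\|\Xi\|_r$ for $r\ge1$. With $r=q/2$ it gives the bounds on $V$ and $\delta V$. With $r=q$ and $\Xi=2|Y|_T+\int_0^T|g(s,Y_s,V_s)|ds$ it gives the bound on $K$.

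Finally, the jumps of $Q:=\int\delta V\,dM$ are bounded by $2|\delta Y|_T$. The Burkholder--Rosenthal inequality $\|Q\|_{\Sc^q}\le C(\|\langle Q\rangle_T^{1/2}\|_q+\||\Delta Q|_T\|_q)$ and the equation for $\delta Y$ then give the bound on $\delta K$.
\end{proof}

The next lemma is proved in \cite{DDZ} for solutions without predictable jumps.

\begin{Lemma}[Law of large numbers]\label{LLN}
If $\Y$ consists of $n$ independent copies of $Y\in\Sc^p$, then $\sup_t\W_p(L_n[\Y_t],\P_{Y_t})\to0$ in $L^p$.
\end{Lemma}

\begin{proof}
For each $t$, the oscillations of $Y$ on $[t-\delta,t)$ and on $[t,t+\delta)$ tend to $0$ in $L^p$ with $\delta$. Given $\epsilon>0$, compactness yields a finite partition $(t_k)$ of $[0,T]$ such that the oscillation $O_k$ of $Y$ on $[t_k,t_{k+1})$ satisfies $\|O_k\|_p\le\epsilon$. On this interval,
\[
\W_p(L_n[\Y_t],\P_{Y_t})\le\Big(\frac1n\sum_i(O^i_k)^p\Big)^{1/p}+\W_p(L_n[\Y_{t_k}],\P_{Y_{t_k}})+\epsilon.
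\]
The first term tends to $\|O_k\|_p$ in $L^p$. The second tends to $0$ in $L^p$, by the law of large numbers for empirical measures, which also covers $t=T$.
\end{proof}

\begin{Lemma}[Tightness]\label{tight}
If $Q$ is a centered square-integrable $\mathbb F$-martingale, then $n^{-1/2}\sum_iQ^i$ is $C$-tight. In the setting of Section \ref{sec:fluct}, $G^n$ is bounded in $\Sc^q$, and it is $C$-tight if $K$ is continuous.
\end{Lemma}

\begin{proof}
The predictable bracket of the normalized sum converges to $\E\langle Q\rangle_t$, which is continuous by martingale representation. The Lindeberg condition reads $\E\sum_t|\Delta Q_t|^2\ind_{\{|\Delta Q_t|>\epsilon\sqrt n\}}\to0$, and holds by dominated convergence. So the martingale central limit theorem \cite[Theorem VIII.3.33]{JS} gives the first claim.

By It\^o's formula, $\varphi(Y)=\varphi(Y_0)+Q+A$. Here $Q=\int\varphi'(Y_-)V\,dM$ is a martingale in $\Sc^p$, and the total variation of $A$ is bounded by
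\[
C\Big(\int_0^T|f(s,Y_s,V_s,m_s)|\,ds+K_T+\Big[\int V\,dM\Big]_T\Big)\in L^q.
\]
The contribution of $Q$ to $G^n$ is $C$-tight. It is bounded in $\Sc^q$ by the Doob and Marcinkiewicz--Zygmund inequalities.

For the remaining part, we may assume that $A$ is scalar and nondecreasing, with $A_0=0$. Since $\E(A_{t-}-A_s)^2\le\E[A_T(A_{t-}-A_s)]$ for $s<t$, the family $\{A_t\}$ is covered by $O(\epsilon^{-2})$ brackets of $L^2$-size $\epsilon$. A class with finite bracketing integral and envelope in $L^q$ is Donsker, and the supremum of its empirical process is bounded in $L^q$ \cite[Theorems 2.5.6, 2.14.2 and 2.14.5]{VW}. If $K$ is continuous, then $A$ has no fixed discontinuities, so $t\mapsto A_t$ is continuous in $L^2$. The Donsker property then gives $C$-tightness.
\end{proof}

\end{document}
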